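# A short proof of asymptotic normality for the filter estimators of cyclic long memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayache, Fradon, Nanayakkara and Olenko proved that their simultaneous estimator of the location and exponent of a spectral pole is consistent and asymptotically normal. We derive their theorem, with the same covariance matrix, from one elementary lemma, which we prove in full. The proof needs neither their bounded-variation assumption on the filter nor their rate condition on the sampling steps. It also gives a necessary and sufficient condition for almost sure consistency.

## 1. Setting and theorem

Let $X$ be a measurable, real, centred, stationary Gaussian process on $\mathbb R$ with
$$\mathbb E X(t)X(t')=\int e^{i(t-t')\xi}f(\xi)\,d\xi .$$
Take a real filter $\psi$, strictly increasing positive scales $a_j\to\infty$, and shifts $b_{jk}=b_{j0}+k\gamma_j$ with $\gamma_j>0$. The coefficients
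$$\delta_{jk}=a_j^{-1/2}\int\psi\Big(\frac{t-b_{jk}}{a_j}\Big)X(t)\,dt$$
are centred and jointly Gaussian. With $\widehat\psi(\eta)=\int e^{-i\eta t}\psi(t)\,dt$, their covariances are
$$\mathbb E\,\delta_{jk}\delta_{j'l}=\sqrt{a_ja_{j'}}\int e^{i(b_{jk}-b_{j'l})\xi}\;\overline{\widehat\psi(a_j\xi)}\,\widehat\psi(a_{j'}\xi)\,f(\xi)\,d\xi. \tag{1}$$
We use nothing else about them. Put $w=|\widehat\psi|^2$, let $m_j$ be positive integers, and assume the following.

- **(H1)** $f(\xi)=h(\xi)\,|\xi^2-s^2|^{-2\alpha}$, where $\theta=(s,\alpha)\in\Theta=(1,\infty)\times(0,\frac12)$ and $h(\xi)=1+O(\xi^4)$ near $0$.
- **(H2)** $w$ is bounded, continuous almost everywhere (a.e.), and not a.e. zero. It vanishes outside $\{B\le|\eta|\le A\}$, where $0<B<A$.
- **(H3)** $a_{j+1}/a_j\ge A/B$ for large $j$, and $c_j:=a_j/\gamma_j\to c\in(0,\infty)$.
- **(H4)** $m_j\to\infty$ and $m_j/a_j^4\to0$.

We recall the estimator of [1]. Set
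$$L_0=\int w(\eta)\,d\eta,\qquad L_2=\int\eta^2w(\eta)\,d\eta,\qquad d_j=a_{j+1}^{-2}-a_{j+2}^{-2},\qquad M_j=\lfloor m_j/d_j^2\rfloor,$$
$$S_{j,n}=\frac1n\sum_{k=1}^n\delta_{jk}^2,\qquad U_j=\Big(\frac{S_{j,m_j}}{L_0},\ \frac{S_{j+1,M_j}-S_{j+2,M_j}}{2L_2\,d_j}\Big).$$
The vector $U_j$ estimates
$$y=(y_1,y_2)=\Phi(\theta):=\big(s^{-4\alpha},\ \alpha s^{-4\alpha-2}\big).$$

The map $\Phi$ is a bijection from $\Theta$ onto $\mathcal D=\{z:0<z_1<1,\ 0<z_2<z_1^2/2\}$. Indeed, fix its first coordinate $z_1\in(0,1)$. Then $s=z_1^{-1/(4\alpha)}$, and the second coordinate $\alpha z_1^{1+1/(2\alpha)}$ increases strictly and continuously from $0$ to $z_1^2/2$ as $\alpha$ runs through $(0,\frac12)$.

For $0<\varepsilon<1$, define the truncation $T_\varepsilon:\mathbb R^2\to\mathcal D$, $z\mapsto z'$, by
$$z_1'=\max\big(\varepsilon,\min(z_1,1-\varepsilon)\big),\qquad z_2'=\max\Big(\frac{\varepsilon^2}4,\ \min\Big(z_2,\frac{(z_1')^2}2-\frac{\varepsilon^2}4\Big)\Big).$$
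The *adjusted estimator*, defined for all large $j$, is
$$\widehat\theta_j=\Phi^{-1}\big(T_{1/m_j}(U_j)\big).$$
To write its limiting covariance, put
$$I=\int_{-c\pi}^{c\pi}\Big(\sum_{\nu\in\mathbb Z}w(\eta+2\pi c\nu)\Big)^2d\eta,\qquad 
\mathbf u=\begin{pmatrix}1-4\alpha\ln s\\ \alpha(4\alpha+2)/s\end{pmatrix},\qquad 
\mathbf v=\begin{pmatrix}s^2\ln s\\-\alpha s\end{pmatrix}.$$

**Theorem.** *Assume (H1)–(H4).*

*(i) $\widehat\theta_j\to\theta$ in probability, and $\sqrt{m_j}\,(\widehat\theta_j-\theta)\Rightarrow\mathcal N(0,V)$, where*
$$V=\frac{c\pi s^2I}{4\alpha^2(1+2\ln s)^2}\left(\frac{\mathbf u\mathbf u^{\mathsf T}}{L_0^2}+\frac{8\,\mathbf v\mathbf v^{\mathsf T}}{L_2^2}\right). \tag{2}$$

*(ii) $\widehat\theta_j\to\theta$ almost surely if and only if*
$$\sum_j\rho^{\,m_j}<\infty\quad\text{for every }\rho\in(0,1). \tag{3}$$
*In particular, this holds whenever $(m_j)$ is strictly increasing.*

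## 2. Previous results and what is new

**Previous results.** Alomari, Ayache, Fradon and Olenko [2] introduced this method of estimation. They proved almost sure consistency under conditions that include $\sum_j(r_j^2m_j)^{-1}<\infty$ for some $r_j\downarrow0$. Their consistency result was extended to discretely sampled processes in [3].

Asymptotic normality is the main result, Theorem 4, of Ayache, Fradon, Nanayakkara and Olenko [1]. Theirs is the only proof of it that I know. All numbering and comparisons below refer to the arXiv text of [1].

General limit theorems for related arrays are also known:

- Moulines, Roueff and Taqqu [4, 5] treat dyadic wavelet coefficients of Gaussian time series.
- Roueff and Taqqu [6] treat linear processes decimated by integer factors.
- Kouamo, Lévy-Leduc and Moulines [7] treat functionals of Gaussian arrays whose spectral densities converge uniformly.

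Reducing the problem to one of these theorems would only move the work elsewhere, and we use none of them.

**The theorem above contains Theorem 4 of [1].** There $h$ is $C^4$, with $h(0)=1$ and its first four derivatives vanishing at $0$, which gives (H1). The function $\widehat\psi$ has bounded variation and the stated support, which gives (H2). Conditions (H3) and (H4) are among the hypotheses of [1]. Expanding (2) gives the covariance matrix of [1] entry by entry, with $s=s_0$.

**What is new.**

1. The proof is much shorter. It has one lemma and uses no result of [1] or [2].
2. Two hypotheses are removed: the bounded variation of $\widehat\psi$, and the rate condition $m_j^2a_j^8(\gamma_j/a_j-1/c)\to0$.
3. Condition (3) is the exact criterion for almost sure consistency.

The proof in [1] approximates covariances one lag at a time. The errors accumulate with the sample size, so rate conditions are needed and must be checked for both $m_j$ and $M_j$. We instead observe that each row $(\delta_{jk})_k$ has a spectral density, and that these densities converge boundedly. This controls all lags and all sample sizes at once. One estimate of a moment generating function then gives both the central limit theorem and the strong law.

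| Task | In [1] | Here |
|---|---|---|
| Bias | Four derivative estimates, uniform in the lag (Lemma 1) | Expansion of $f$ at $0$ |
| Largest eigenvalue | Gershgorin's theorem and covariance decay quoted from [2] (Lemmas 2, 3) | Inequality (4) |
| Limiting variance | Two approximations with rates, then Cesàro means (Lemma 4) | Inequality (6) |
| Normal limits | Theorems 1–3, using a quoted Lindeberg-type criterion | Estimate (5) |
| Strong law | Quoted from [2] | Estimate (5) again |
| Bijectivity of $\Phi$ | Quoted from [2], with Lambert's function | Monotonicity, in §1 |

**Credit for the tools.** The individual tools are classical. Inequality (4) is the standard Toeplitz bound [8]. Its use for wavelet coefficients, with Parseval's identity for the variance, appears in [4, 5]. The treatment of weighted chi-square tails is as in [9]. The independence of scales and the final delta-method step follow [1].

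Besides standard measure theory, calculus and linear algebra, we use the continuity theorem [10]: if moment generating functions converge to that of a normal law on an open interval containing $0$, then the laws converge weakly to it.

## 3. The lemma

**Lemma.** *For each $j$, let $(\delta_{jk})_{k\in\mathbb Z}$ be a real centred stationary Gaussian sequence with covariances*
$$r_j(q)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{iqx}p_j(x)\,dx .$$
*Suppose that $0\le p_j\le K$ and $p_j\to p$ a.e. Put*
$$R_{j,n}=\frac1n\sum_{k=1}^n\big(\delta_{jk}^2-\mathbb E\delta_{jk}^2\big),\qquad \sigma^2=\frac1\pi\int_{-\pi}^{\pi}p^2 .$$
*Then:*

*(a) $\sqrt n\,R_{j,n}\Rightarrow\mathcal N(0,\sigma^2)$ as $j,n\to\infty$ at arbitrary relative rates;*

*(b) $\mathbb P(|R_{j,n}|\ge\varepsilon)\le2\exp\big(-n\varepsilon^2/(8K^2)\big)$ for all $j,n$ and $0<\varepsilon\le K$.*

*Proof.* Let $\Gamma=(r_j(k-l))_{k,l=1}^n$. For $\beta\in\mathbb R^n$,
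$$0\le\beta^{\mathsf T}\Gamma\beta=\frac1{2\pi}\int_{-\pi}^{\pi}\Big|\sum_k\beta_ke^{ikx}\Big|^2p_j(x)\,dx\le K|\beta|^2. \tag{4}$$
So the eigenvalues $\lambda_k$ of $\Gamma$ lie in $[0,K]$. Diagonalising $\Gamma$ shows that $nR_{j,n}$ has the law of $\sum_k\lambda_k(Z_k^2-1)$, with $Z_k$ independent standard normal variables.

For $|u|\le\frac14$,
$$\ln\mathbb E e^{u(Z_1^2-1)}=-u-\tfrac12\ln(1-2u)=u^2+\sum_{\nu\ge3}\frac{(2u)^\nu}{2\nu},$$
and the last sum has modulus at most $4|u|^3$. Taking $u=t\lambda_k$ and summing over $k$ gives
$$\Big|\ln\mathbb E e^{tnR_{j,n}}-t^2\operatorname{tr}\Gamma^2\Big|\le4nK^3|t|^3\qquad\text{for }|t|\le\frac1{4K}. \tag{5}$$

(a) By Parseval's identity,
$$\frac1n\operatorname{tr}\Gamma^2=\sum_{q\in\mathbb Z}\Big(1-\frac{|q|}n\Big)_+r_j(q)^2\le\frac1{2\pi}\int_{-\pi}^{\pi}p_j^2. \tag{6}$$
By bounded convergence, the right side tends to $\sigma^2/2$, and each $r_j(q)$ tends to the corresponding Fourier coefficient $r(q)$ of $p$. By Fatou's lemma, the lower limit of the sum in (6) is at least $\sum_qr(q)^2=\sigma^2/2$. Hence $n^{-1}\operatorname{tr}\Gamma^2\to\sigma^2/2$.

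Now (5) with $t=\tau/\sqrt n$ gives $\ln\mathbb E e^{\tau\sqrt nR_{j,n}}\to\tau^2\sigma^2/2$ for every real $\tau$. This proves (a).

(b) Since $\operatorname{tr}\Gamma^2\le nK^2$, estimate (5) gives $\mathbb E e^{tnR_{j,n}}\le e^{2nK^2t^2}$ for $|t|\le1/(4K)$. Apply Markov's inequality with $t=\pm\varepsilon/(4K^2)$. ∎

## 4. Proof of part (i)

We discard finitely many $j$ whenever necessary.

**Step 1: the rows are independent and satisfy the lemma.** By (H3), any two of the bands $\{B/a_j\le|\xi|\le A/a_j\}$ meet in a null set. By (1), different rows $(\delta_{jk})_k$ are therefore uncorrelated. Being jointly Gaussian, they are mutually independent.

Within a row, the substitution $x=\gamma_j\xi$ in (1) gives
$$\mathbb E\,\delta_{jk}\delta_{jl}=\int_{\mathbb R}e^{i(k-l)x}g_j(x)\,dx,\qquad g_j(x)=c_j\,w(c_jx)\,f(c_jx/a_j).$$
So the covariances have the form required by the lemma, with
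$$p_j(x)=2\pi\sum_{\nu\in\mathbb Z}g_j(x+2\pi\nu),\qquad|x|\le\pi .$$

Since $c_j\to c>0$, all the $g_j$ vanish outside one bounded interval. Thus only a fixed finite set of $\nu$ contributes to $p_j$. On that interval, $f(c_jx/a_j)\to f(0)=y_1$ uniformly. By (H2), the $p_j$ are uniformly bounded and converge a.e. to
$$p(x)=2\pi c\,y_1\sum_\nu w(cx+2\pi c\nu).$$
The lemma therefore applies, with
$$\sigma^2=4\pi c\,s^{-8\alpha}I. \tag{7}$$

**Step 2: the bias is negligible.** By (H1), near $0$,
$$f(\xi)=s^{-4\alpha}(1-\xi^2/s^2)^{-2\alpha}\big(1+O(\xi^4)\big)=y_1+2y_2\xi^2+O(\xi^4).$$
Hence, for every $n$,
$$\mathbb E S_{j,n}=\int w(\eta)f(\eta/a_j)\,d\eta=L_0y_1+2L_2y_2\,a_j^{-2}+O(a_j^{-4}).$$
By (H3), $d_j\ge(1-B^2/A^2)\,a_{j+1}^{-2}$. Together with (H4), this gives
$$\mathbb E U_j=y+O(a_j^{-2})=y+o(m_j^{-1/2}).$$

**Step 3: the limit law of $U_j$.** Put
$$W_{j,0}=R_{j,m_j},\qquad W_{j,1}=R_{j+1,M_j}/d_j,\qquad W_{j,2}=R_{j+2,M_j}/d_j .$$
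By Step 2,
$$U_j-y=\Big(\frac{W_{j,0}}{L_0},\ \frac{W_{j,1}-W_{j,2}}{2L_2}\Big)+o(m_j^{-1/2}), \tag{8}$$
where the remainder is deterministic.

Since $d_j\to0$, we have $M_j\to\infty$ and $M_jd_j^2/m_j\to1$. By Step 1 and part (a) of the lemma, the three variables $\sqrt{m_j}\,W_{j,i}$ are independent and each converges in law to $\mathcal N(0,\sigma^2)$. Therefore
$$\sqrt{m_j}\,(U_j-y)\Rightarrow\mathcal N(0,\Sigma),\qquad\Sigma=\sigma^2\operatorname{diag}\Big(\frac1{L_0^2},\frac1{2L_2^2}\Big). \tag{9}$$

**Step 4: from $U_j$ to $\widehat\theta_j$.** Since $y\in\mathcal D$, there is a fixed neighbourhood of $y$ on which $T_\varepsilon$ is the identity for all small $\varepsilon$. By (9), $U_j\to y$ in probability. So $T_{1/m_j}(U_j)=U_j$ with probability tending to one, and (9) also holds for $T_{1/m_j}(U_j)$.

The Jacobian matrix
$$D\Phi(\theta)=s^{-4\alpha-2}\begin{pmatrix}-4\alpha s&-4s^2\ln s\\-\alpha(4\alpha+2)/s&1-4\alpha\ln s\end{pmatrix}$$
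has determinant $-4\alpha s^{-8\alpha-3}(1+2\ln s)\ne0$. By the inverse function theorem,
$$\Phi^{-1}(z)=\theta+J(z-y)+o(|z-y|),\qquad J=-\frac{s^{4\alpha+1}}{4\alpha(1+2\ln s)}\,\big(\,\mathbf u\ \ \ 4\mathbf v\,\big),$$
where $\mathbf u$ and $4\mathbf v$ are the columns. Hence
$$\sqrt{m_j}\,(\widehat\theta_j-\theta)\Rightarrow\mathcal N(0,J\Sigma J^{\mathsf T}),$$
and in particular $\widehat\theta_j\to\theta$ in probability. Finally,
$$J\Sigma J^{\mathsf T}=\frac{s^{8\alpha+2}\sigma^2}{16\alpha^2(1+2\ln s)^2}\left(\frac{\mathbf u\mathbf u^{\mathsf T}}{L_0^2}+\frac{8\,\mathbf v\mathbf v^{\mathsf T}}{L_2^2}\right),$$
which equals (2) by (7). ∎

## 5. Proof of part (ii)

**Sufficiency.** For large $j$ we have $d_j\le1$ and $M_jd_j^2\ge m_j/2$. Part (b) of the lemma then gives
$$\mathbb P(|W_{j,i}|\ge\varepsilon)\le2\exp\Big(-\frac{m_j\varepsilon^2}{16K^2}\Big),\qquad i=0,1,2,\quad0<\varepsilon\le K .$$
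Under (3), these bounds are summable in $j$. By the Borel–Cantelli lemma and (8), $U_j\to y$ almost surely. The truncation is then eventually inactive, and continuity of $\Phi^{-1}$ at $y$ gives $\widehat\theta_j\to\theta$ almost surely.

**Necessity.** This direction is not needed to recover the theorem of [1].

Suppose that $\widehat\theta_j\to\theta$ almost surely, so that $T_{1/m_j}(U_j)\to y$ almost surely. The first coordinate of $T_\varepsilon(z)$ is one of $z_1$, $\varepsilon$ and $1-\varepsilon$. Since $0<y_1<1$, it follows that
$$S_{j,m_j}\to\mu:=L_0y_1>0\quad\text{almost surely.}$$

Fix $\rho\in(0,1)$. In law, $S_{j,m_j}=Q(Z)$, where $Q$ is a quadratic form and $Z$ is a standard normal vector in $\mathbb R^{m_j}$. The set $\{Q\le\rho\mu\}$ is the image of $\{Q\le\mu/\rho\}$ under $z\mapsto\rho z$. The density of $Z$ at $\rho z$ is at least its density at $z$. A change of variables therefore gives, for large $j$,
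$$\mathbb P(S_{j,m_j}\le\rho\mu)\ \ge\ \rho^{\,m_j}\,\mathbb P(S_{j,m_j}\le\mu/\rho)\ \ge\ \tfrac12\rho^{\,m_j}.$$
The events on the left are independent by Step 1, and almost surely only finitely many of them occur. By the second Borel–Cantelli lemma their probabilities are summable, which proves (3). ∎

**Remark.** Theorem 4 of [1] says "consistent", and its proof asserts almost sure convergence. The sequence $(m_j)$ there is "unboundedly increasing".

If this means strictly increasing, then (3) holds and part (ii) gives the almost sure assertion. If repeated values are allowed, part (i) still gives consistency in probability, but almost sure convergence can fail. For example, $a_j=\gamma_j=(A/B)^j$ and $m_j=\lceil\ln(j+2)\rceil$ then satisfy the conditions of [1], while the series in (3) diverges at $\rho=1/e$.
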